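\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tm}{\mathtt{m}}
\newcommand{\tM}{\mathtt{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cA}{\mathcal{A}}
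\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mrel}{\mathrm{m}_{\mathrm{rel}}}
\newcommand{\nA}[2]{\|#1\|_{(#2)}}
\newcommand{\nY}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imm}{Im}

\title{Reducibility by a single contraction\\ for the fast driven Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franzoi and Maspero proved that the linear Klein-Gordon equation on an interval, driven by a quasi-periodic potential of arbitrary size, is reducible for most large frequency vectors. We give a short, self-contained proof of their theorem, with sharper estimates. The change of coordinates is written as an ordered product, with one factor for each shell of Fourier modes. In this form the conjugacy equation loses no regularity, and one application of the contraction principle solves it. The proof uses no pseudodifferential calculus, no KAM iteration and no balanced Melnikov conditions.
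\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:KG}
\partial_{tt}u-\partial_{xx}u+\tm^2u+V(\omega t,x)u=0\ ,\qquad u(t,0)=u(t,\pi)=0\ ,
\end{equation}
where $x\in[0,\pi]$, $\omega\in\R^\nu$, and $V$ is a real function on $\T^\nu\times[0,\pi]$ with zero average in the angles. The potential may be large; the small parameter is $|\omega|^{-1}$. Franzoi and Maspero \cite{FM} showed that, for most large $\omega$, a quasi-periodic change of coordinates turns \eqref{eq:KG} into a diagonal system with constant coefficients. Our purpose is to derive this theorem from the Banach fixed point theorem.

The proof in \cite{FM} has three parts. A Magnus normal form, modelled on \cite{ADHH} and controlled by pseudodifferential calculus, makes the driving small. Balanced Melnikov conditions then trade size against regularity. Finally a KAM iteration, of the kind developed in \cite{Kuk,BG,EK}, removes the time dependence. The later results for fast drivings that we know of follow the same plan: Sun \cite{Sun} treats Schr\"odinger equations with smoothing drivings, and Franzoi \cite{Fra} treats wave equations on the circle with drivings of Sobolev regularity.

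Here the normal form and the iteration are replaced by one fixed point equation, posed in one Banach space. The strip of analyticity never shrinks, and the second Melnikov conditions are imposed once, on the final eigenvalues, in their usual form.

\vspace{1em}
The idea that a small divisor problem can be recast as an ordinary fixed point problem is not ours. It appears in the work of Herman \cite{Her} on circle maps, and H\"ormander \cite{Hor} showed that paradifferential operators can replace a Nash-Moser scheme. The closest works in method are those of Alazard and Shao \cite{AS1,AS2}, who prove KAM theorems in this way. In particular, in \cite{AS2} they reduce $\omega\cdot\partial_\theta+A(\theta)$, for a small odd finite matrix $A$ of Sobolev class. They paralinearize the conjugacy equation, solve the resulting equation by a contraction, and return to the original one by a Neumann series argument. Like them, we extend the inverse of the homological operator to resonant parameters, and we exploit the fact that multiplying a high frequency by low frequencies costs no regularity. In our proof an exact product formula takes the place of the paralinearization, so no symbolic calculus is needed and there are no remainders to estimate.

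Infinite products occur in every KAM scheme, and schemes with very small steps were introduced by R\"ussmann \cite{Rus}, see also \cite{Pos11}. Products ordered by frequency appear in Tao's gauge for wave maps \cite{Tao} and in nonlinear Fourier series \cite{TT}. Writing the divisors in terms of the final eigenvalues is Moser's method of counterterms \cite{Mos}, used for infinite matrices in \cite{Pos83}. Majorant norms are a common tool in KAM theory for PDEs, see e.g.\ \cite{BBP}, and our measure estimate is the usual one for asymptotically linear frequencies, cf.\ \cite{Pos96} and \cite[Section 4]{FM}. What we believe to be new is the fixed point equation \eqref{eq:intro_fp} below, together with its estimate through Lemma \ref{lem:lowhigh}. No result of the works just cited is used in the proofs.

\subsection{Main result}

The hypotheses on $V$ are those of \cite{FM}. Vectors are measured in the Euclidean norm, $\N=\{1,2,\dots\}$ and $\la x\ra=(1+|x|^2)^{1/2}$.
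\begin{itemize}
\item[(\textbf{V1})] When extended to an even $2\pi$-periodic function of $x$, the potential $V(\theta,x)$ is smooth. For some $\rho>0$ it is analytic in $\theta$ on the strip $|\Imm\theta|\le\rho$, and each derivative $\partial_x^\ell V$, $\ell\ge0$, is bounded there uniformly in $x$.
\item[(\textbf{V2})] For each $x$, the function $V(\cdot,x)$ has zero average on $\T^\nu$.
\end{itemize}
Let $B=\sqrt{-\partial_{xx}+\tm^2}$ with Dirichlet conditions. Its eigenfunctions are $\sin(jx)$ and its eigenvalues are $\lambda_j=\sqrt{j^2+\tm^2}$, $j\in\N$. The vector $\vf$ with components $B^{1/2}u\pm\im B^{-1/2}\partial_tu$ satisfies
\begin{equation}\label{eq:sys}
\im\dot\vf=\big(\bH_0+\bW(\omega t)\big)\vf\ ,\qquad
\bH_0:=\begin{pmatrix}B&0\\0&-B\end{pmatrix},\quad
\bW:=\frac12B^{-1/2}VB^{-1/2}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\end{equation}
We study this system in $\cE^r:=\cH^r\times\cH^r$, where $\cH^r$ is the space of series $\sum_{j\in\N}z_j\sin(jx)$ with finite norm $(\sum_j\la j\ra^{2r}|z_j|^2)^{1/2}$. The frequency varies in
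\[
R_\tM:=\{\omega\in\R^\nu:\ \tM\le|\omega|\le2\tM\}\ ,
\]
and $\mrel(\Omega):=\meas(\Omega)/\meas(R_\tM)$ is the relative measure of a set $\Omega\subset R_\tM$.

\begin{thm}\label{thm:main}
Assume {\rm(\textbf{V1})} and {\rm(\textbf{V2})}, and let $r,\tm\ge0$, $0<\rho_0<\rho$ and $\gamma_*>0$. There are constants $\tM_*>1$ and $C>0$ with the following property. For each $\tM\ge\tM_*$ there is a Borel set $\Omega_\infty\subset R_\tM$ with
\[
\mrel(R_\tM\setminus\Omega_\infty)\le\gamma_*\ ,
\]
and for each $\omega\in\Omega_\infty$ there are real numbers $\lambda_j^\infty(\omega)$, $j\in\N$, and invertible operators $\cT(\theta;\omega)\in\cL(\cE^r)$, periodic and analytic in $\theta$ on $|\Imm\theta|<\rho_0$, such that:
\begin{itemize}
\item[(i)] The substitution $\vf=\cT(\omega t;\omega)\psi$ preserves the real subspace $\{(z,\bar z):z\in\cH^r\}$ and transforms \eqref{eq:sys} into
\begin{equation}\label{eq:red}
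\im\dot\psi=\begin{pmatrix}D^\infty&0\\0&-D^\infty\end{pmatrix}\psi\ ,\qquad D^\infty:=\diag\{\lambda_j^\infty(\omega):j\in\N\}\ .
\end{equation}
\item[(ii)] On the whole strip, $\|\cT(\theta;\omega)^{\pm1}-\uno\|_{\cL(\cE^r)}\le C/\tM$.
\item[(iii)] For all $j\in\N$ and $\omega,\omega'\in\Omega_\infty$,
\[
|\lambda_j^\infty(\omega)-\lambda_j|\le\frac{C}{\tM j}\ ,\qquad
|\lambda_j^\infty(\omega)-\lambda_j^\infty(\omega')|\le\frac{C}{\tM j}\,|\omega-\omega'|\ .
\]
\end{itemize}
\end{thm}

\begin{rem}
In \cite[Theorem 1.1]{FM} one fixes $\alpha\in(0,1)$. The strip has width $\rho/8$, the distance of $\cT$ from the identity is $O(\tM^{-(1-\alpha)/2})$, and the corrections to the eigenvalues are $O(\tM^{-1}j^{-\alpha})$. Theorem \ref{thm:main} contains that statement for every $\alpha$, with a set of frequencies that does not depend on $\alpha$.
\end{rem}

\begin{rem}
A variant giving the decay $\tM^{-1}j^{-1}$ is sketched in \cite[Section 5.5]{FM}, at the cost of a transformation that is no longer close to the identity. Items (ii) and (iii) show that both properties hold together.
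\end{rem}

The flow of \eqref{eq:red} is isometric on $\cE^r$, so (ii) has the following consequence.

\begin{cor}
For $\omega\in\Omega_\infty$, every solution of \eqref{eq:sys} in $\cE^r$ satisfies
\[
\|\vf(t)\|_{\cE^r}\le(1+C/\tM)^2\,\|\vf(t')\|_{\cE^r}\qquad\forall\,t,t'\in\R\ .
\]
\end{cor}

\subsection{Scheme of the proof}

Write the unknown diagonal operator as $\bD=\bH_0+Z$ and put $\delta A:=\im\omega\cdot\partial_\theta A+A\bD-\bD A$. A map $U(\theta)$ conjugates \eqref{eq:sys} to $\im\dot\psi=\bD\psi$ when
\begin{equation}\label{eq:intro_conj}
(\delta U)\,U^{-1}=\bW-Z\ .
\end{equation}
The obstacle is that $\delta^{-1}$ loses derivatives in $\theta$.

\paragraph*{The ordered product.}
We look for $U$ as the limit of $U_n=(\uno+X_0)\cdots(\uno+X_n)$, and take the operators $Y_n=\delta X_n$ as coordinates. Since $\delta$ is a derivation,
\[
(\delta U)\,U^{-1}=\sum_{n\ge0}U_{n-1}Y_nU_n^{-1}\ ,\qquad U_{-1}:=\uno\ .
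\]
For $n\ge1$ we let $Y_n$ contain only the Fourier modes $n-1\le|k|<n$. The operator $\delta^{-1}$ enters the $n$-th term only through $X_0,\dots,X_n$. The first of these will be very regular, and the others oscillate no faster than $Y_n$. Hence the term is as regular as $Y_n$. Choose $Y_0=\bW$ and collect the remaining unknowns in $Y=Z+\sum_{n\ge1}Y_n$. Then \eqref{eq:intro_conj} becomes
\begin{equation}\label{eq:intro_fp}
Y=\sum_{n\ge0}\big(Y_n-U_{n-1}Y_nU_n^{-1}\big)\ .
\end{equation}
In Section \ref{sec:fp} we show that the right-hand side is a contraction.

\paragraph*{The fast driving.}
Although $\bW$ is not small, $X_0=\delta^{-1}\bW$ has size $\tM^{-1}$. Indeed, either a divisor is comparable to $\omega\cdot k$, which is large, or one of the two spatial modes involved is at least comparable to $\omega\cdot k$. In the second case the entry of $\bW$ is small, because $\bW$ gains one derivative. The factor $\uno+X_0$ thus does the work of the Magnus transformation of \cite{FM}.

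\paragraph*{The Melnikov conditions.}
We solve \eqref{eq:intro_fp} with a regularized $\delta^{-1}$, for all Diophantine $\omega$. In Section \ref{sec:mel} we check that, for most $\omega$, the regularization has no effect at the fixed point. Section \ref{sec:red} concludes the proof.

\section{Functional settings}\label{sec:fun}

Fix $r,\tm,\rho_0$ as in Theorem \ref{thm:main}, and a number $0<\gamma\le(2\la\tm\ra)^{-1/2}$, which will be chosen in Section \ref{sec:red} in terms of $\gamma_*,\nu,\tm$. Set
\begin{equation}\label{eq:par}
\tau:=2\nu+2\ ,\qquad s:=2\tau+1\ ,\qquad \eta_k:=\gamma^2(1+|k|)^{-\tau}\quad(k\in\Z^\nu)\ .
\end{equation}
The notation $x\lesssim y$ means $x\le Cy$ with $C$ depending only on $V,\nu,\rho,\rho_0,r,\tm,\gamma$. The threshold in the words ``$\tM$ large'' depends only on the same data.

\subsection{Matrices and their norms}

Let $\Z_*:=\Z\setminus\{0\}$. We identify an element of $\cE^p$ with a sequence $(z_a)_{a\in\Z_*}$, where $z_j$ and $z_{-j}$ are the $j$-th sine coefficients of its first and second component, and we denote the standard basis by $(\be_a)$. Then $\bH_0=\diag(\lambda_a)$ with $\lambda_{-j}:=-\lambda_j$.

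For a matrix $A=(A_{ab})_{a,b\in\Z_*}$ let $\underline A:=(|A_{ab}|)$, and define
\[
|A|_0:=\max_{p\in\{0,1,r,r+1\}}\|\underline A\|_{\cL(\cE^p)}\ ,\qquad
|A|_+:=\max_{p\in\{0,r\}}\|\underline A\|_{\cL(\cE^p,\cE^{p+1})}\ .
\]
These norms are complete, they dominate the corresponding operator norms of $A$, and they are nondecreasing functions of the moduli of the entries. Directly from the definition,
\begin{equation}\label{eq:mat}
|AA'|_0\le|A|_0|A'|_0\ ,\quad |AYA'|_+\le|A|_0|Y|_+|A'|_0\ ,\quad |Y|_0\le|Y|_+\ ,\quad \la a\ra|Y_{aa}|\le|Y|_+\ .
\end{equation}

\begin{defn}
For a matrix valued Fourier series $A(\theta)=\sum_{k\in\Z^\nu}\widehat A(k)e^{\im k\cdot\theta}$ and $1\le N\le\infty$, put
\[
\nA{A}{N}:=\sum_{k}e^{\rho_0|k|}\Big(1+\frac{|k|}{N}\Big)^s|\widehat A(k)|_0\ ,\qquad
\nY{A}:=\sum_ke^{\rho_0|k|}(1+|k|)^s|\widehat A(k)|_+\ ,
\]
where $|k|/\infty=0$. The corresponding Banach spaces are denoted by $\cA_N$ and $\cY$.
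\end{defn}

The weights are submultiplicative, so each $\cA_N$ is a Banach algebra with $\nA{\uno}{N}=1$. Moreover $\nA{A}{\infty}\le\nA{A}{N}\le\nA{A}{1}\le\nY{A}$. For $p\in\{0,1,r,r+1\}$, an element $A$ of $\cA_\infty$ is an analytic $\cL(\cE^p)$-valued function on $|\Imm\theta|<\rho_0$, and on this strip
\begin{equation}\label{eq:eval}
\|A(\theta)\|_{\cL(\cE^p)}\le\nA{A}{\infty}\ .
\end{equation}
The following lemma is the reason why no derivatives will be lost.

\begin{lem}[Low and high frequencies]\label{lem:lowhigh}
Let $1\le N<\infty$.
\begin{itemize}
\item[(i)] If $\widehat A(k)=0$ for $|k|>N$, then $\nA{A}{N}\le2^s\nA{A}{\infty}$.
\item[(ii)] If $\widehat Y(k)=0$ for $|k|<N-1$, then $\nY{AYA'}\le\nA{A}{N}\,\nY{Y}\,\nA{A'}{N}$ for all $A,A'\in\cA_N$.
\end{itemize}
\end{lem}
\begin{proof}
Item (i) is clear. Item (ii) follows from \eqref{eq:mat} and the inequality
\[
1+|k'+k+k''|\le\Big(1+\frac{|k'|}{N}\Big)(1+|k|)\Big(1+\frac{|k''|}{N}\Big)\ ,
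\]
which holds whenever $1+|k|\ge N$.
\end{proof}

\paragraph*{The real structure.}
Let $(\cC z)_a:=\overline{z_{-a}}$, so that the fixed points of $\cC$ form the real subspace of Theorem \ref{thm:main}. Define $(\cR A)(\theta):=\cC A(\theta)\cC$ for real $\theta$, that is,
\[
\widehat{(\cR A)}_{ab}(k)=\overline{\widehat A_{-a,-b}(-k)}\ .
\]
The map $\cR$ is antilinear and multiplicative, and it preserves all the norms above.

\subsection{The matrix of the driving}

\begin{lem}\label{lem:W}
One has $\widehat\bW(0)=0$ and $\cR\bW=-\bW$. The matrices $G(k)$ with entries $(|a|+|b|)\,|\widehat\bW_{ab}(k)|$ satisfy $|G(k)|_0\lesssim e^{-\rho|k|}$. In particular $\nY{\bW}\lesssim1$.
\end{lem}
\begin{proof}
With $j=|a|$ and $l=|b|$ we have
\[
\bW_{ab}(\theta)=\frac{\sgn(a)\,v_{jl}(\theta)}{2\sqrt{\lambda_j\lambda_l}}\ ,\qquad
v_{jl}(\theta):=\frac1{2\pi}\int_{-\pi}^{\pi}V(\theta,x)\big[\cos((j-l)x)-\cos((j+l)x)\big]\,dx\ .
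\]
The first two claims follow from (\textbf{V2}) and the reality of $V$. By (\textbf{V1}) and integration by parts, $|v_{jl}(\theta)|\lesssim(1+|j-l|)^{-r-4}$ for $|\Imm\theta|\le\rho$. A shift of the contour in $\theta$ then gives $|\widehat v_{jl}(k)|\lesssim e^{-\rho|k|}(1+|j-l|)^{-r-4}$. Both $\la j\ra/\la l\ra$ and $(j+l)/(2\sqrt{\lambda_j\lambda_l})$ are at most $1+|j-l|$. Hence, for $0\le p\le r+1$,
\[
\la a\ra^pG_{ab}(k)\la b\ra^{-p}\lesssim e^{-\rho|k|}(1+|j-l|)^{-2}\ .
\]
The row and column sums of this matrix are $\lesssim e^{-\rho|k|}$, so Schur's test bounds $|G(k)|_0$. Finally $|\widehat\bW(k)|_+\le|G(k)|_0$, since $\la a\ra\le|a|+|b|$, and the last claim follows from $\rho_0<\rho$.
\end{proof}

\section{The fixed point equation}\label{sec:fp}

In this section $\tM^{-1}\le\epsilon\le1$, and implicit constants do not depend on $\epsilon$. The pair $(\omega,Y)$ ranges over $\Omega_0\times\cB_\epsilon$, where
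\[
\Omega_0:=\{\omega\in R_\tM:\ |\omega\cdot k|\ge\tM\eta_k\ \ \forall k\ne0\}\ ,\qquad
\cB_\epsilon:=\{Y\in\cY:\ \cR Y=-Y,\ \nY{Y}\le\epsilon\}\ .
\]
Note that $\cB_\epsilon$ is closed in $\cY$. A prime marks the objects built from a second pair $(\omega',Y')\in\Omega_0\times\cB_\epsilon$, and
\[
\Delta:=|\omega-\omega'|+\nY{Y-Y'}\ .
\]

\subsection{The small divisors}

Let $[Y]:=\diag(\widehat Y_{aa}(0))$ and $\bD:=\bH_0+[Y]=\diag(\mu_a)$. For the moment the numbers $\mu_a=\lambda_a+\widehat Y_{aa}(0)$ may be complex. Put
\[
d_{ab}(k):=\omega\cdot k+\mu_a-\mu_b\ ,\qquad \kappa_{ab}(k):=\max\{|d_{ab}(k)|,\eta_k\}\ ,\qquad g_{ab}(k):=\frac{\overline{d_{ab}(k)}}{\kappa_{ab}(k)^2}\ ,
\]
and define two operations on Fourier series, entry by entry:
\begin{equation}\label{eq:dG}
\widehat{(\delta A)}_{ab}(k):=-d_{ab}(k)\widehat A_{ab}(k)\ ,\qquad
\widehat{(\Gamma A)}_{ab}(k):=-g_{ab}(k)\widehat A_{ab}(k)\ .
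\end{equation}
Thus $\delta A=\im\omega\cdot\partial_\theta A+A\bD-\bD A$, and $\Gamma$ inverts $\delta$ on the entries where $|d_{ab}(k)|\ge\eta_k$.

\begin{lem}\label{lem:Gamma}
For every $A\in\cY$,
\begin{equation}\label{eq:GA}
\nA{\Gamma A}{\infty}\lesssim\nY{A}\ ,\qquad\nA{(\Gamma-\Gamma')A}{\infty}\lesssim\Delta\,\nY{A}\ .
\end{equation}
Moreover
\begin{equation}\label{eq:GW}
\nA{\Gamma\bW}{1}\lesssim\tM^{-1}\ ,\qquad\nA{(\Gamma-\Gamma')\bW}{1}\lesssim\tM^{-1}\Delta\ .
\end{equation}
\end{lem}
\begin{proof}
We omit $a,b,k$ from the notation for $d,\kappa,g$. Since $|d-d'|\le2(1+|k|)\Delta$ and $\kappa'\ge\eta_k$, Lemma \ref{lem:recip} gives
\begin{equation}\label{eq:g}
|g|\le\frac1\kappa\ ,\qquad|g-g'|\le\frac{2(1+|k|)\Delta}{\eta_k\,\kappa}\ .
\end{equation}
Now \eqref{eq:GA} follows from $\kappa\ge\eta_k$ and $\eta_k^{-1}\le(1+|k|)\eta_k^{-2}=\gamma^{-4}(1+|k|)^s$.

For \eqref{eq:GW} only $k\ne0$ matters, because $\widehat\bW(0)=0$. We have $\omega\in\Omega_0$, $|\mu_a|\lesssim|a|$ and $\kappa/\eta_k\ge\max\{1,\kappa\}$, so
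\[
\tM\eta_k\le|\omega\cdot k|\le\kappa+|\mu_a|+|\mu_b|\lesssim(|a|+|b|)\frac{\kappa}{\eta_k}\ ,
\qquad\text{that is,}\qquad\frac1\kappa\lesssim\frac{|a|+|b|}{\tM\eta_k^2}\ .
\]
Insert this in \eqref{eq:g}. The two norms in \eqref{eq:GW} are then bounded by constant multiples of $\tM^{-1}S$ and $\tM^{-1}\Delta S$, where
\[
S:=\sum_ke^{\rho_0|k|}(1+|k|)^{s+1}\eta_k^{-3}\,|G(k)|_0\lesssim1
\]
by Lemma \ref{lem:W}.
\end{proof}

\subsection{The ordered product}

For $n\ge1$ let $\Pi_n$ be the projection on the Fourier modes $n-1\le|k|<n$. Define
\[
Y_0:=\bW\ ,\qquad Y_n:=\Pi_n(Y-[Y])\quad(n\ge1)\ ,
\]
and
\[
X_n:=\Gamma Y_n\ ,\qquad U_{-1}:=\uno\ ,\qquad U_n:=U_{n-1}(\uno+X_n)\quad(n\ge0)\ .
\]
The norm of $\cY$ is a sum over $k$, hence
\begin{equation}\label{eq:sumY}
\sum_{n\ge1}\nY{Y_n}\le\epsilon\ ,\qquad\sum_{n\ge1}\nY{Y_n-Y_n'}\le\Delta\ .
\end{equation}

\begin{lem}\label{lem:U}
There is $\epsilon_0\in(0,1]$, independent of $\tM$, such that the following holds for $\tM^{-1}\le\epsilon\le\epsilon_0$. For all $n\ge0$ and $\max\{n,1\}\le N<\infty$, the product $U_n$ is invertible in $\cA_N$, $\cR U_n=U_n$, and, uniformly in $n$ and $N$,
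\begin{align}
\nA{U_0^{\pm1}-\uno}{1}&\lesssim\tM^{-1}\ ,&\nA{U_0^{\pm1}-(U_0')^{\pm1}}{1}&\lesssim\tM^{-1}\Delta\ ,\label{eq:U0}\\
\nA{U_n^{\pm1}-\uno}{N}&\lesssim\epsilon\ ,&\nA{U_n^{\pm1}-(U_n')^{\pm1}}{N}&\lesssim\Delta\ .\label{eq:Un}
\end{align}
Furthermore $U_n$ converges in $\cA_\infty$ to an invertible element $U$, with $\cR U=U$ and $\nA{U^{\pm1}-\uno}{\infty}\lesssim\epsilon$.
\end{lem}
\begin{proof}
The series $X_1,\dots,X_n$ contain only modes $|k|<n\le N$. By Lemma \ref{lem:lowhigh}(i), Lemma \ref{lem:Gamma} and \eqref{eq:sumY},
\begin{equation}\label{eq:sumX}
\sum_{\ell=0}^n\nA{X_\ell}{N}\le\nA{\Gamma\bW}{1}+2^s\sum_{\ell\ge1}\nA{\Gamma Y_\ell}{\infty}\lesssim\tM^{-1}+\epsilon\le2\epsilon\ .
\end{equation}
Writing $X_\ell-X_\ell'=(\Gamma-\Gamma')Y_\ell+\Gamma'(Y_\ell-Y_\ell')$, we get in the same way $\sum_{\ell=0}^n\nA{X_\ell-X_\ell'}{N}\lesssim\Delta$. Choose $\epsilon_0$ so that the left-hand side of \eqref{eq:sumX} is always at most $1/4$. Then Lemma \ref{lem:prod}, applied in $\cA_N$, gives the invertibility of $U_n$ and \eqref{eq:Un}. Applied in $\cA_1$ to the single factor $\uno+X_0$, it gives \eqref{eq:U0} from \eqref{eq:GW}.

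By \eqref{eq:sumX} and \eqref{eq:Un}, the differences $U_n-U_{n-1}=U_{n-1}X_n$ are summable in $\cA_\infty$, and the limit satisfies $\nA{U-\uno}{\infty}\lesssim\epsilon$. After decreasing $\epsilon_0$, a Neumann series gives the same bound for $U^{-1}$.

Finally, $\cR$ commutes with $\Pi_n$ and with $[\,\cdot\,]$, so $\cR Y_n=-Y_n$ for all $n\ge0$ and
\begin{equation}\label{eq:musym}
\mu_{-a}=-\overline{\mu_a}\ .
\end{equation}
Hence $g_{-a,-b}(-k)=-\overline{g_{ab}(k)}$, which means $\cR\Gamma=-\Gamma\cR$. Therefore $\cR$ fixes $X_n$, $U_n$ and $U$.
\end{proof}

\subsection{The contraction}

Define
\begin{equation}\label{eq:Phi}
\Phi(\omega,Y):=\sum_{n\ge0}\big(Y_n-U_{n-1}Y_nU_n^{-1}\big)\ .
\end{equation}

\begin{prop}[Fixed point]\label{prop:fp}
There is $K\ge1$, independent of $\tM$, with the following property. Let $\tM$ be large and $\epsilon:=2K/\tM$. Then the series \eqref{eq:Phi} converges absolutely in $\cY$, and for each $\omega\in\Omega_0$ the map $\Phi(\omega,\cdot)$ has a unique fixed point $Y(\omega)\in\cB_\epsilon$. Moreover
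\[
\nY{Y(\omega)-Y(\omega')}\lesssim\tM^{-1}|\omega-\omega'|\qquad\forall\,\omega,\omega'\in\Omega_0\ .
\]
\end{prop}
\begin{proof}
At first let $\epsilon\in[\tM^{-1},\epsilon_0]$ be arbitrary, and put $L_nA:=A-U_{n-1}AU_n^{-1}$. Then
\begin{align*}
L_nA&=(\uno-U_{n-1})A+U_{n-1}A(\uno-U_n^{-1})\ ,\\
(L_n-L_n')A&=(U_{n-1}'-U_{n-1})AU_n^{-1}+U_{n-1}'A\big((U_n')^{-1}-U_n^{-1}\big)\ .
\end{align*}
For $n=0$ we use \eqref{eq:U0} and Lemma \ref{lem:lowhigh}(ii) with $N=1$, in which case its hypothesis is empty. Since $\nY{\bW}\lesssim1$,
\[
\nY{L_0\bW}\lesssim\tM^{-1}\ ,\qquad\nY{(L_0-L_0')\bW}\lesssim\tM^{-1}\Delta\ .
\]
For $n\ge1$ and $A=\Pi_nA$ we use \eqref{eq:Un} and Lemma \ref{lem:lowhigh}(ii) with $N=n$. Uniformly in $n$,
\[
\nY{L_nA}\lesssim\epsilon\,\nY{A}\ ,\qquad\nY{(L_n-L_n')A}\lesssim\Delta\,\nY{A}\ .
\]
Now write $L_nY_n-L_n'Y_n'=(L_n-L_n')Y_n+L_n'(Y_n-Y_n')$ and sum over $n$ with the help of \eqref{eq:sumY}. We find that \eqref{eq:Phi} converges absolutely, and that for some $K\ge1$ independent of $\tM$ and $\epsilon$
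\begin{equation}\label{eq:contr}
\nY{\Phi(\omega,Y)}\le K(\tM^{-1}+\epsilon^2)\ ,\qquad\nY{\Phi(\omega,Y)-\Phi(\omega',Y')}\le K\epsilon\,\Delta\ .
\end{equation}
Also $\cR\Phi=-\Phi$, because $\cR Y_n=-Y_n$ and $\cR U_n^{\pm1}=U_n^{\pm1}$.

Take $\epsilon=2K/\tM$, with $\tM$ so large that $\epsilon\le\epsilon_0$ and $K\epsilon\le1/2$. By \eqref{eq:contr}, $\Phi(\omega,\cdot)$ maps $\cB_\epsilon$ into itself and has Lipschitz constant at most $1/2$, so it has a unique fixed point. The second bound in \eqref{eq:contr}, applied to two fixed points, gives $\nY{Y(\omega)-Y(\omega')}\le2K\epsilon|\omega-\omega'|$.
\end{proof}

From now on all objects are evaluated at $Y=Y(\omega)$. By the last inequality in \eqref{eq:mat}, for $\omega,\omega'\in\Omega_0$,
\begin{equation}\label{eq:mu}
|\mu_a(\omega)-\lambda_a|\lesssim\frac1{\tM|a|}\ ,\qquad|\mu_a(\omega)-\mu_a(\omega')|\lesssim\frac{|\omega-\omega'|}{\tM|a|}\ .
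\end{equation}

\section{Melnikov conditions}\label{sec:mel}

The admissible frequencies form the Borel set
\begin{equation}\label{eq:Omega}
\Omega_\infty:=\big\{\omega\in\Omega_0:\ |\omega\cdot k+\mu_a(\omega)-\mu_b(\omega)|\ge\eta_k\ \text{ whenever }k\ne0\text{ or }a\ne b\big\}\ .
\end{equation}

\begin{prop}[Measure estimate]\label{prop:meas}
There is $C_*>0$, depending only on $\nu$ and $\tm$, such that $\mrel(R_\tM\setminus\Omega_\infty)\le C_*\gamma$ for $\tM$ large.
\end{prop}

The proof rests on the familiar bound for a single resonant zone.

\begin{lem}\label{lem:zone}
Let $k\in\Z^\nu\setminus\{0\}$ and $\xi>0$. Let $E\subset R_\tM$ be a Borel set, and let $f:E\to\CC$ have Lipschitz constant at most $1/2$. Then, with $c_\nu$ depending only on $\nu$,
\[
\mrel\big(\{\omega\in E:\ |\omega\cdot k+f(\omega)|<\xi\}\big)\le\frac{c_\nu\,\xi}{\tM|k|}\ .
\]
\end{lem}
\begin{proof}
If two points $\omega,\omega'$ of this set lie on a line parallel to $k$, then $(|k|-\frac12)|\omega-\omega'|<2\xi$, so $|\omega-\omega'|<4\xi/|k|$. By Fubini's theorem the set has measure at most $(4\tM)^{\nu-1}4\xi/|k|$, while $\meas(R_\tM)$ is a constant multiple of $\tM^\nu$.
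\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meas}]
Put $c:=\tm^2+1$. By \eqref{eq:mu} we can take $\tM\ge2c+1$ so large that every $\mu_a$ has Lipschitz constant at most $1/4$ and $|\mu_a-\lambda_a|\le(4\la\tm\ra|a|)^{-1}$. As $0\le\lambda_j-j\le\tm^2/j$, this implies
\begin{equation}\label{eq:asym}
|\mu_a-a|\le c/|a|\ .
\end{equation}
The function $\sqrt{x^2+\tm^2}$ has derivative at least $1/\la\tm\ra$ on $x\ge1$, and $\lambda_1\ge1$. So for $a\ne b$ we have $|\lambda_a-\lambda_b|\ge1/\la\tm\ra$, whence $|\mu_a-\mu_b|\ge1/(2\la\tm\ra)\ge\eta_0$. The conditions with $k=0$ therefore hold on all of $\Omega_0$.

Fix $k\ne0$ and let $\zeta:=\sqrt{\eta_k}=\gamma(1+|k|)^{-\nu-1}\le1$. By Lemma \ref{lem:zone}, the condition $|\omega\cdot k|\ge\tM\eta_k$ in the definition of $\Omega_0$ fails on a set of relative measure at most $c_\nu\zeta$.

Suppose next that $\omega\in\Omega_0$ and $|\omega\cdot k+\mu_a-\mu_b|<\zeta^2$. By \eqref{eq:asym} the integer $h:=a-b$ satisfies $|h|\le2\tM|k|+2c+1\le3\tM|k|$, which leaves at most $7\tM|k|$ values of $h$. For each of them there are two cases.
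\begin{itemize}
\item If $\min\{|a|,|b|\}>1/\zeta$, then \eqref{eq:asym} gives $|\omega\cdot k+h|<(2c+1)\zeta$. This is one zone, the same for all such pairs $(a,b)$.
\item There are at most $4/\zeta$ other pairs with $a-b=h$. Each gives a zone with $f=\mu_a-\mu_b$ and $\xi=\zeta^2$.
\end{itemize}
By Lemma \ref{lem:zone}, all these zones together have relative measure at most
\[
7\tM|k|\cdot\frac{c_\nu}{\tM|k|}\Big((2c+1)\zeta+\frac4\zeta\,\zeta^2\Big)=7c_\nu(2c+5)\,\zeta\ .
\]
It remains to sum over $k$, using $\sum_k(1+|k|)^{-\nu-1}<\infty$.
\end{proof}

\section{The reducibility transformation}\label{sec:red}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $\gamma:=\min\{\gamma_*/C_*,(2\la\tm\ra)^{-1/2}\}$, and then let $\tM$ be large. Proposition \ref{prop:meas} gives the required bound on the measure. For $\omega\in\Omega_\infty$ let $U$ be the limit in Lemma \ref{lem:U} at $Y=Y(\omega)$, and set
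\[
\cT(\theta;\omega):=U(\theta)\ ,\qquad\lambda_j^\infty(\omega):=\mu_j(\omega)\quad(j\in\N)\ .
\]
Since $\epsilon=2K/\tM$, the analyticity of $\cT$ and item (ii) follow from Lemma \ref{lem:U} and \eqref{eq:eval}. Item (iii) is \eqref{eq:mu}. The real subspace is preserved because $\cR U=U$. We are left with the conjugacy and the reality of the eigenvalues.

\paragraph*{The conjugacy.}
If $A,A',\delta A,\delta A'\in\cA_\infty$, then
\[
\delta(AA')=(\delta A)A'+A\,\delta A'\ .
\]
Indeed $d_{ac}(k+k')=d_{ab}(k)+d_{bc}(k')$, and the sums defining the entries of the three products converge absolutely.

For every $n\ge0$ the entries of $Y_n$ with $k=0$ and $a=b$ vanish. On all other entries $\Gamma$ inverts $\delta$, since $\omega\in\Omega_\infty$. Hence $\delta X_n=Y_n$. Starting from $\delta\uno=0$, the Leibniz rule gives inductively $\delta U_n=(\delta U_{n-1})(\uno+X_n)+U_{n-1}Y_n\in\cA_\infty$, and so
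\begin{equation}\label{eq:partial}
\delta U_n=\Big(\sum_{\ell=0}^nU_{\ell-1}Y_\ell U_\ell^{-1}\Big)U_n\ .
\end{equation}
As $n\to\infty$, the sum in parentheses converges in $\cY$ to
\[
\sum_{\ell\ge0}Y_\ell-\Phi(\omega,Y)=(\bW+Y-[Y])-Y=\bW-[Y]\ .
\]
Passing to the limit in each entry of \eqref{eq:partial}, we obtain $\delta U=(\bW-[Y])U$. Since $\bD=\bH_0+[Y]$, this reads
\begin{equation}\label{eq:conj}
\im\omega\cdot\partial_\theta U+U\bD=(\bH_0+\bW)U\ .
\end{equation}
The maps $U^{\pm1}$ are analytic with values in both $\cL(\cE^r)$ and $\cL(\cE^{r+1})$. Both sides of \eqref{eq:conj} are therefore bounded from $\cE^{r+1}$ to $\cE^r$, and they agree as operators. The substitution $\vf=U(\omega t)\psi$ is a bijection of $C^0(\R,\cE^{r+1})\cap C^1(\R,\cE^r)$, and on this space
\[
\im\dot\vf-(\bH_0+\bW(\omega t))\vf=U(\omega t)\big(\im\dot\psi-\bD\psi\big)\ .
\]
It thus transforms \eqref{eq:sys} into $\im\dot\psi=\bD\psi$. By density, the propagator of \eqref{eq:sys} on $\cE^r$ is $U(\omega t)e^{-\im(t-t')\bD}U(\omega t')^{-1}$.

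\paragraph*{Reality of the eigenvalues.}
Let $\bsigma_3:=\diag(\sgn a)$, and let $(\cdot,\cdot)$ be the scalar product of $\cE^0$. For real $\theta$ the operator $\bsigma_3(\bH_0+\bW(\theta))$ is symmetric. Hence $(\bsigma_3\vf(t),\tilde\vf(t))$ is constant for any two solutions $\vf,\tilde\vf$ of \eqref{eq:sys} in the class above. For the solution $\vf_a(t):=e^{-\im\mu_at}U(\omega t)\be_a$ this says that
\[
e^{2t\Imm\mu_a}\,\big(\bsigma_3U(\omega t)\be_a,U(\omega t)\be_a\big)
\]
does not depend on $t$. By Lemma \ref{lem:U} and \eqref{eq:eval} with $p=0$, the modulus of the scalar product stays in $[\frac12,\frac32]$ when $\tM$ is large. Therefore $\Imm\mu_a=0$. Now \eqref{eq:musym} gives $\mu_{-j}=-\mu_j$, so $\bD$ is the operator in \eqref{eq:red}. \qed

\subsection{A final remark}

The transformation built in \cite{FM} is symplectic, although this is not part of the statement there. Ours becomes symplectic after a constant rescaling. Let $Q(\theta):=U(\theta)^*\bsigma_3U(\theta)$ for real $\theta$. The quantity $(\bsigma_3\vf_b(t),\vf_a(t))=e^{\im(\mu_a-\mu_b)t}Q_{ab}(\omega t)$ is constant. We differentiate it and use that $\{\omega t:t\in\R\}$ is dense in $\T^\nu$, to find $d_{ab}(k)\widehat Q_{ab}(k)=0$. By \eqref{eq:Omega}, $Q$ is constant and diagonal. Its entries satisfy $Q_{aa}=\sgn(a)+O(\tM^{-1})$ uniformly in $a$, and $Q_{-a,-a}=-Q_{aa}$ because $\cR U=U$. Hence
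\[
\widetilde\cT:=U\,\diag\big(|Q_{aa}|^{-1/2}\big)
\]
has all the properties listed in Theorem \ref{thm:main}, and in addition $\widetilde\cT^*\bsigma_3\widetilde\cT=\bsigma_3$ for real $\theta$.

\appendix

\section{Technical results}

\begin{lem}\label{lem:recip}
Let $\eta>0$, and for $z\in\CC$ put $\kappa(z):=\max\{|z|,\eta\}$ and $g(z):=\bar z/\kappa(z)^2$. Then
\[
|g(z)|\le\frac1{\kappa(z)}\ ,\qquad|g(z)-g(w)|\le\frac{|z-w|}{\kappa(z)\kappa(w)}\ .
\]
\end{lem}
\begin{proof}
The first bound is clear. The second is an equality if $|z|$ and $|w|$ are both at least $\eta$, or both at most $\eta$. If $|z|\ge\eta\ge|w|$, then $g(z)-g(w)=(\eta^2-z\bar w)/(z\eta^2)$, and the claim follows from
\[
\eta^2|z-w|^2-|\eta^2-z\bar w|^2=(|z|^2-\eta^2)(\eta^2-|w|^2)\ge0\ .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:prod}
In a Banach algebra with $\|\uno\|=1$, let $P=(\uno+X_0)\cdots(\uno+X_n)$ and $P'=(\uno+X_0')\cdots(\uno+X_n')$, where $\sum_\ell\|X_\ell\|\le1/4$ and $\sum_\ell\|X_\ell'\|\le1/4$. Then $P$ and $P'$ are invertible, and
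\[
\|P^{\pm1}-(P')^{\pm1}\|\le8\sum_\ell\|X_\ell-X_\ell'\|\ ,\qquad\|P^{\pm1}-\uno\|\le8\sum_\ell\|X_\ell\|\ .
\]
\end{lem}
\begin{proof}
Expanding the product gives $\|P-\uno\|\le e^{1/4}-1<1/2$. So $P$ is invertible with $\|P^{-1}\|\le2$, and the same holds for $P'$. Changing one factor at a time gives $\|P-P'\|\le e^{1/2}\sum_\ell\|X_\ell-X_\ell'\|$. Together with $P^{-1}-(P')^{-1}=P^{-1}(P'-P)(P')^{-1}$, this proves the first bound. The second is the case $X_\ell'=0$.
\end{proof}

\end{document}
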